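\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{T\"acklind's uniqueness test for the heat equation on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how fast a nonzero solution of the heat equation with zero initial data must grow on a complete manifold. By a theorem of Grigor'yan, no such solution has $L^2$ growth $e^{\psi(r)}$ when $\int^\infty r\,dr/\psi(r)=\infty$. We prove the converse, for every increasing $\psi$, under each of three hypotheses. The result applies to all manifolds with nonnegative Ricci curvature and Euclidean or linear volume growth, to universal covers of compact negatively curved manifolds, and to manifolds with an asymptotically conical or cylindrical end. For equations with density on model manifolds, it replaces the optimal exponents recently found in \cite{GMP} by an exact integral test.
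\end{abstract}

\section{Introduction}

When $M$ is a complete noncompact Riemannian manifold, the heat semigroup provides a solution of $\partial_tu=\Delta u$ for any initial data in $L^2$. To know that this is the only solution, one must restrict growth at infinity. The question is then to decide for which increasing functions $\psi$ the conditions
\begin{equation}\label{cauchy}
\partial_tu=\Delta u\ \text{ on }M\times(0,T),\qquad u(\cdot,0)=0,\qquad |u(x,t)|\le e^{\psi(r(x))}
\end{equation}
force $u=0$. Here $r$ is the distance to a fixed point.

Take first $M=\mathbb R^n$. Tychonoff \cite{Ty} proved uniqueness for $\psi=Cr^2$ and constructed nonzero solutions of faster growth. T\"acklind \cite{Ta} found the exact dividing line: if $\psi(r)/r$ is nondecreasing, uniqueness holds if and only if
\begin{equation}\label{test}
\int_1^\infty\frac{r\,dr}{\psi(r)}=\infty.
\end{equation}
Grigor'yan \cite{Gr86} showed that, with growth measured in $L^2$, condition (\ref{test}) is sufficient on every complete manifold; see also \cite{IM}.

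Much less is known about necessity on a given manifold. The closest work is that of Grigor'yan, Meglioli and Punzo \cite{GMP}. For a large class of rotationally symmetric manifolds, and of manifolds with rotationally symmetric ends, they construct nonzero solutions with $\psi=Cr^{2+\epsilon}$. This shows that the exponent $2$ is optimal. It does not decide cases such as $\psi=r^2\log^2r$, and it relies on a reduction to one space variable. The following theorem is a consequence of our results. It gives the exact test on manifolds that need not have any symmetry.

\begin{theorem}\label{intro}
Let $M$ be a complete connected noncompact Riemannian manifold of dimension $n$, of one of the following types:
\begin{itemize}
\item[(i)] $\Ric\ge0$ and $\vol\{r\le R\}\ge cR^n$ for some $c>0$ and all $R\ge1$;
\item[(ii)] $\Ric\ge0$ and $\vol\{r\le R\}\le CR$ for some $C$ and all $R\ge1$;
\item[(iii)] $M$ is simply connected, its sectional curvature lies between two negative constants, and $\nabla\Rm$ is bounded.
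\end{itemize}
Let $\psi$ be positive, continuous and increasing, and let $0<T<\infty$. Then $u=0$ is the only solution of (\ref{cauchy}) if and only if (\ref{test}) holds.
\end{theorem}

In (i) and (ii), no bound on the sectional curvature and no asymptotic form of the metric is assumed. Our general theorem concerns weighted manifolds, and any one of three properties is enough for it:
\begin{itemize}
\item the Green function of $1-\Delta$ decays in $L^2$ as slowly as finite propagation speed allows;
\item one end carries a pseudo-convex exhaustion function;
\item on one end the Laplacian preserves radial functions, with a drift of at most linear growth on average.
\end{itemize}
Some hypothesis is needed: for every $\psi$ there is a complete manifold on which $L^2$ growth $e^\psi$ implies uniqueness (Proposition \ref{necks}). As an application of the third case, we obtain necessary and sufficient conditions for equations with density in the model geometries treated in \cite[Section 4]{GMP}.

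In the first and third cases we superpose solutions of $\Delta v=zv$ that depend holomorphically on $z$, as in the classical construction of null solutions for constant coefficient operators \cite[Section 8.6]{Ho}. Without symmetry, the difficulty is to find such a family with controlled growth. We obtain it from a wave that is outgoing in the sense of Lax and Phillips \cite{LP}. The link between the decay of Green functions, wave fronts and scattering has been developed by Denisov \cite{De} and by Bessonov and Denisov \cite{BD}. Kernels of Tychonoff type were used to pass between heat and wave equations by Ervedoza and Zuazua \cite{EZ}. In the second case we argue by duality from a Carleman estimate. It is proved by the usual commutator method \cite[Chapter 28]{Ho}, with a weight that degenerates at the final time, a device familiar from \cite{FI}.

Section 2 fixes the setting and recalls Grigor'yan's theorem. The three hypotheses are introduced in Section 3. Section 4 states the main theorem and explains the idea on the real line, and Section 5 contains the proof. Section 6 deals with pointwise classes and with densities. In Section 7 we check the hypotheses in examples and complete the proof of Theorem \ref{intro}. An elementary lemma on $\psi$ is proved in Section 8.

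We do not settle the case of nonnegative Ricci curvature with volume growth strictly between linear and Euclidean, except when one of the three hypotheses holds. We also do not know whether the test is valid on every manifold of bounded geometry.

\section{Weighted manifolds and null solutions}

\subsection{Weighted manifolds}
Our reference is \cite{Gr09}. Throughout, $(M,g)$ is a complete connected noncompact Riemannian manifold without boundary, and $\mu$ is a measure with smooth positive density. When no measure is mentioned, $\mu=\vol$. We write $\Delta=\operatorname{div}_\mu\nabla$, fix $o\in M$, and set $r=d(o,\cdot)$ and $B_R=\{r\le R\}$.

The closure $L$ of $-\Delta|_{C_c^\infty}$ is self-adjoint and nonnegative on $L^2(M,\mu)$. The semigroup $P_t=e^{-tL}$ is a contraction on $L^2$ and on $L^\infty$, and its kernel is strictly positive. Distributional solutions of $\partial_tu=\Delta u$ are smooth. The letter $C$ denotes a constant that may change from line to line.

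\subsection{Null solutions and the integral test}

\begin{definition}[null solution]
A \emph{null solution} on $(0,T)$ is a smooth solution of $\partial_tu=\Delta u$ on $M\times(-\infty,T)$ that vanishes for $t\le0$. A \emph{gauge} is a continuous increasing function $\psi:[0,\infty)\to(0,\infty)$. We denote by $\mathcal N_\psi(T)$ the space of null solutions such that
\[
\int_0^T\!\!\int_Mu^2e^{-\psi(r)}\,d\mu\,dt<\infty.
\]
\end{definition}

A solution on $M\times(0,T)$ that tends to $0$ in $L^2_{\rm loc}$ as $t\to0$ becomes a null solution when it is extended by zero.

\begin{remark}\label{quadratic}
If $\int_1^\infty r\,dr/\psi<\infty$, then $R^2=o(\psi(R))$, because $\int_{R/2}^Rr\,dr/\psi\ge 3R^2/(8\psi(R))$. Applying this to $\psi+C(1+r^2)$, we see that adding $C(1+r^2)$ to a gauge does not affect (\ref{test}).
\end{remark}

\begin{theorem}[Grigor'yan \cite{Gr86}, {\cite[Theorem 11.9]{Gr09}}]\label{grig}
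Let $\psi$ be a gauge satisfying (\ref{test}). If $u$ is a null solution and $\int_0^T\int_{B_R}u^2\,d\mu\,dt\le e^{\psi(R)}$ for all $R>0$, then $u=0$.
\end{theorem}

In particular, (\ref{test}) always implies $\mathcal N_\psi(T)=\{0\}$.

\begin{definition}
We say that \emph{T\"acklind's test holds} on $(M,g,\mu)$ if, for every gauge $\psi$ and every $T\in(0,\infty)$, the equality $\mathcal N_\psi(T)=\{0\}$ is equivalent to (\ref{test}).
\end{definition}

A gauge can be quite irregular. The next lemma, proved in Section 8, replaces it by a smooth function of smaller order.

\begin{lemma}[regularization]\label{reg}
Let $\psi$ be a gauge with $\int_1^\infty r\,dr/\psi<\infty$, and let $0<\epsilon\le1/3$. There is a smooth function $a:[1,\infty)\to[1,\infty)$ such that
\[
|\sigma a'(\sigma)|\le\epsilon a(\sigma),\quad |\sigma^2a''(\sigma)|\le a(\sigma),\quad \int_1^\infty\frac{d\sigma}{\sigma a(\sigma)}<\infty,\quad \sigma^2a(\sigma)=o(\psi(\sigma)).
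\]
\end{lemma}

Given such a function, we always write
\[
h(\sigma)=\sigma a(\sigma),\qquad F(R)=\int_1^Rh(\sigma)\,d\sigma.
\]
Then $1/h$ is integrable and $\frac23a\le h'\le\frac43a$. The functions $h$ and $ah^2$ are increasing, and they grow by at most a constant factor when $\sigma$ is doubled. Since $F(R)\le Rh(R)$, for each fixed $A\ge1$ we have
\begin{equation}\label{small}
F(AR)+R^2=o(\psi(R))\qquad(R\to\infty).
\end{equation}

\section{Main hypotheses}

\subsection{Assumption on the Green function}

\begin{assumption}[slow decay]\label{G}
There is $f\in C_c^\infty(M)$ such that $G=(1+L)^{-1}f$ satisfies
\[
\limsup_{R\to\infty}\,e^{R}\,\|G\|_{L^2(M\setminus B_R)}>0.
\]
\end{assumption}

On every complete manifold this upper limit is finite; see (\ref{front}) below. The assumption says that this universal bound is attained. It can be checked with the maximum principle, which is why it suits Ricci curvature bounds.

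\subsection{Assumptions on one end}

An \emph{end function} is an unbounded $1$-Lipschitz function $\rho:M\to[1,\infty)$ that is smooth on $\{\rho>1\}$, and such that $\{1<\rho\le R\}$ is relatively compact for every $R$. Note that $\rho\le r+C$. We impose nothing on the set $\{\rho=1\}$, which may contain other ends. Below, $\rho_0\ge2$ is a constant, which we may take larger than $\inf\rho$.

\begin{assumption}[pseudo-convex end]\label{C}
There are an end function $\rho$ and constants $c>0$, $\kappa\ge0$ and $C$ such that, on $\{\rho\ge\rho_0\}$, we have $|\nabla\rho|\ge c$ and the function $q=\rho^2/2$ satisfies
\begin{gather}
\Hess q\ge(c-\kappa)g,\qquad \Hess q(\nabla\rho,\nabla\rho)\ge(c+\kappa)|\nabla\rho|^2,\label{C1}\\
|\Delta q|\le C\rho^2,\qquad|\nabla\Delta q|\le C\rho.\label{C2}
\end{gather}
\end{assumption}

For $\kappa=0$, condition (\ref{C1}) is uniform convexity of $q$. Positive $\kappa$ allows for cylindrical ends.

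\begin{assumption}[radial end]\label{R}
There are an end function $\rho$ and a smooth function $H$ such that $|\nabla\rho|=1$ and $\Delta\rho=H(\rho)$ on $\{\rho\ge\rho_0\}$, and
\[
\int_{\rho_0}^R|H(\sigma)|\,d\sigma\le CR^2\qquad(R\ge\rho_0).
\]
\end{assumption}

\section{Statement of the main result and outline of the proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
If $(M,g,\mu)$ satisfies one of Assumptions \ref{G}, \ref{C} and \ref{R}, then T\"acklind's test holds on $(M,g,\mu)$.
\end{theorem}

In view of Theorem \ref{grig}, the content of this statement is that $\mathcal N_\psi(T)\ne\{0\}$ whenever $\int_1^\infty r\,dr/\psi<\infty$.

\subsection{The idea in a special case}

On $M=\mathbb R$, the functions $e^{zt+\sqrt zx}$ solve the heat equation. Multiply them by a holomorphic function $W(z)$ and integrate over a vertical line. The result vanishes for $t<0$ if $W$ decays fast enough in the right half plane. We use
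\begin{equation}\label{W}
W(z)=\exp\Big(-\int_1^\infty\big(\sqrt{z+h(\sigma)^2}-h(\sigma)\big)\,d\sigma\Big).
\end{equation}
The integral converges because $1/h$ is integrable. The part with $\sigma\lesssim|x|$ cancels the factor $e^{\sqrt zx}$ at the price of a factor $e^{F(C|x|)}$, which is admissible by (\ref{small}).

On a manifold we need a substitute for $e^{\sqrt zx}$. This function is the two-sided Laplace transform in time of the travelling wave $\delta(t-x)$. What matters about this wave is that it leaves the ball of radius $R$ for good at time $R$. Assumption \ref{G} produces a finite energy wave with the same property. Under Assumption \ref{R} the substitute comes from an ordinary differential equation.

Under Assumption \ref{C} the integrability of $1/h$ is used differently. A front that moves with speed $h$ reaches infinity in finite time, and we prove a Carleman estimate in the region beyond this front.

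\section{Proof of the main result}

In this section $\psi$ is a gauge with $\int_1^\infty r\,dr/\psi<\infty$, and $a,h,F$ are given by Lemma \ref{reg}. We take $\epsilon=1/3$, except under Assumption \ref{C}, where $\epsilon=\min(c,1)/3$.

\subsection{From holomorphic families to null solutions}

\begin{proposition}\label{family}
Let $z\mapsto v_z\in L^2_{\rm loc}(M)$ be holomorphic on $\{\re z>0\}$ and not identically zero. Suppose that $\Delta v_z=zv_z$ and that, for some $A>0$,
\begin{equation}\label{growth}
\|v_z\|_{L^2(B_R)}\le\exp\big(AR|z|^{1/2}+AR^2\big)\qquad(\re z\ge1,\ R\ge1).
\end{equation}
Then $\mathcal N_\psi(T)\ne\{0\}$ for every $T\in(0,\infty)$.
\end{proposition}

\begin{proof}
For $\re z>0$, the formula $\re\sqrt w=((|w|+\re w)/2)^{1/2}$ gives
\[
\re\sqrt{z+h^2}\ge\max\big(h,\tfrac12|z|^{1/2}\big),\qquad\big|\sqrt{z+h^2}-h\big|=\frac{|z|}{|\sqrt{z+h^2}+h|}\le\frac{|z|}{2h}.
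\]
So (\ref{W}) defines a holomorphic function without zeros on this half plane. The integrand in (\ref{W}) has nonnegative real part. Keeping only the range $1\le\sigma\le N$, we get
\[
|W(z)|\le\exp\big(F(N)-\tfrac12(N-1)|z|^{1/2}\big)\qquad(N\ge1).
\]
Choose $N=2AR+3$ and put $\Lambda(R)=F(2AR+3)+AR^2$. Then
\begin{equation}\label{Wv}
\|W(z)v_z\|_{L^2(B_R)}\le\exp\big(\Lambda(R)-|z|^{1/2}\big)\qquad(\re z\ge1,\ R\ge1).
\end{equation}
For $\tau\ge1$ and $t\in\mathbb R$, define
\[
u(\cdot,t)=\frac1{2\pi i}\int_{\re z=\tau}e^{zt}\,W(z)v_z\,dz.
\]
By (\ref{Wv}), the integral and its $t$-derivatives converge in each $L^2(B_R)$. By Cauchy's theorem it does not depend on $\tau$. Thus $u$ solves the heat equation in the sense of distributions, hence smoothly, and
\begin{equation}\label{ubound}
\|u(\cdot,t)\|_{L^2(B_R)}\le Ce^{\tau t+\Lambda(R)},
\end{equation}
with $C$ independent of $\tau$. Letting $\tau\to\infty$ shows that $u=0$ for $t<0$.

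The function $e^{-t}u(\cdot,t)$ is the inverse Fourier transform of $y\mapsto W(1+iy)v_{1+iy}$. The latter is not identically zero, by holomorphy. So $u\ne0$, and after passing to the real or imaginary part we may assume that $u$ is real. By (\ref{small}), $\Lambda(j+1)+j^2=o(\psi(j))$. Hence (\ref{ubound}) with $\tau=1$ gives
\[
\int_Mu(\cdot,t)^2e^{-\psi(r)}\,d\mu\le Ce^{2t}\sum_{j\ge0}e^{2\Lambda(j+1)-\psi(j)}\le Ce^{2t}.
\]
Let $t_0\in[0,\infty)$ be the largest number such that $u=0$ for $t\le t_0$. Then $u(\cdot,t+t_0)$ is a nonzero element of $\mathcal N_\psi(T)$ for every $T$.
\end{proof}

\subsection{Proof of Theorem \ref{main} under Assumption \ref{G}}

Let $\mathcal H$ be the space of pairs $(v,\alpha)$ consisting of a complex function and a complex $1$-form, both in $L^2(\mu)$. Let $d^*$ be the formal adjoint of $d$ with respect to $\mu$, so that $d^*d=-\Delta$. Set
\[
D(v,\alpha)=(d^*\alpha,dv).
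\]
This is a symmetric first order system with propagation speed $1$. By Chernoff's theorem \cite{Ch}, it is essentially self-adjoint on smooth compactly supported pairs. Moreover, the unitary group $U(t)=e^{itD}$ maps elements supported in $B_R$ to elements supported in $B_{R+|t|}$.

\begin{lemma}[an outgoing wave]\label{outgoing}
Under Assumption \ref{G} there is a nonzero $\xi\in\mathcal H$ such that $U(t)\xi=0$ almost everywhere on $B_t$, for every $t>0$.
\end{lemma}

\begin{proof}
For $t>0$ consider the orthogonal projection
\[
Q_t=U(-t)\,1_{M\setminus B_t}\,U(t).
\]
Its kernel consists of those $\zeta$ for which $U(t)\zeta$ is supported in $B_t$. By finite propagation speed these kernels increase with $t$. Hence $Q_t$ converges strongly, as $t\to\infty$, to the projection $Q$ onto the intersection of the ranges. Every $\xi$ in the range of $Q$ has the required vanishing property, so it suffices to show that $Q\ne0$.

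Let $f$ and $G$ be as in Assumption \ref{G}, with $f$ supported in $B_\ell$. The pair $\eta=(G,i\,dG)$ lies in $\mathcal H$ and satisfies $(1-iD)\eta=(f,0)$ in the sense of distributions. By essential self-adjointness, $\eta$ is in the domain of $D$. Therefore, for each $t>0$,
\[
\eta=\int_0^\infty e^{-s}U(s)(f,0)\,ds=\int_0^te^{-s}U(s)(f,0)\,ds+e^{-t}U(t)\eta.
\]
The integral over $[0,t]$ is supported in $B_{t+\ell}$. So $U(t)\eta=e^t\eta$ outside this ball, and
\begin{equation}\label{front}
\|\eta\|\ge\|Q_t\eta\|\ge e^t\,\|G\|_{L^2(M\setminus B_{t+\ell})}.
\end{equation}
Assumption \ref{G} now gives $\|Q\eta\|=\lim_{t\to\infty}\|Q_t\eta\|>0$.
\end{proof}

Take such a $\xi$ with $\|\xi\|=1$. For $\re z>0$ and $s=\sqrt z$, define
\begin{equation}\label{laplace}
(v_z,\alpha_z)=\int_{-\infty}^\infty e^{st}\,U(t)\xi\,dt.
\end{equation}
On $B_R$ the integrand vanishes for $t\ge R$. The integral thus converges in $L^2(B_R)$ for all $\re s>0$, is holomorphic in $s$, and has norm at most $e^{R\re s}/\re s$. If $\re z\ge1$ then $\re s\ge1$, so (\ref{growth}) holds with $A=1$.

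Pairing (\ref{laplace}) with a smooth compactly supported pair and integrating by parts in $t$, we find $(s+iD)(v_z,\alpha_z)=0$. In other words,
\[
d^*\alpha_z=is\,v_z,\qquad dv_z=is\,\alpha_z,
\]
and hence $\Delta v_z=zv_z$.

Suppose that $v_z=0$ for all $z$. Then $\alpha_z=0$ as well, and by holomorphy the integral in (\ref{laplace}) vanishes for all $\re s>0$. By injectivity of the Fourier transform, $U(t)\xi=0$ on every ball for all $t$. This contradicts $\xi\ne0$. So Proposition \ref{family} applies. \qed

\subsection{Proof of Theorem \ref{main} under Assumption \ref{R}}

Let $S(\sigma)$ be the $\mu$-area of $\{\rho=\sigma\}$. The divergence theorem gives $S'=HS$, so $\mu\{\rho_0\le\rho\le R\}\le e^{CR^2}$. Let $y_z$ solve
\[
y''+Hy'=zy\quad\text{on }[\rho_0,\infty),
\]
with $(y,y')(\rho_0)$ equal to $(1,0)$ or to $(0,1)$. In either case $y_z$ is entire in $z$. The quantity $E=|z||y_z|^2+|y_z'|^2$ satisfies $E'\le2(|z|^{1/2}+|H|)E$. Hence
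\[
|y_z(\sigma)|+|y_z'(\sigma)|\le\exp\big(C\sigma|z|^{1/2}+C\sigma^2\big)\qquad(|z|\ge1).
\]

Let $\chi$ be smooth, equal to $0$ on $(-\infty,\rho_0+1]$ and to $1$ on $[\rho_0+2,\infty)$. Put
\[
Y_z=(\chi y_z)(\rho),\qquad v_z=Y_z+(z+L)^{-1}(\Delta-z)Y_z.
\]
The function $(\Delta-z)Y_z$ is supported in a fixed compact set, and for $\re z\ge1$ its $L^2$ norm is at most $\exp(C|z|^{1/2})$. For such $z$ we also have $\|(z+L)^{-1}\|\le1$. So $v_z$ is holomorphic on $\{\re z>0\}$, solves $\Delta v_z=zv_z$, and satisfies (\ref{growth}).

Suppose that $v_1=0$ for both choices of initial data. Denote the corresponding real functions by $y,\tilde y$ and $Y,\tilde Y$. Then $Y$ and $\tilde Y$ lie in the domain of $L$, so
\[
0=\int_M(Y\Delta\tilde Y-\tilde Y\Delta Y)\,d\mu=\lim_{\sigma\to\infty}S(\sigma)\,(y\tilde y'-\tilde yy')(\sigma).
\]
But $S(y\tilde y'-\tilde yy')$ is a nonzero constant. Thus one of the two families is not identically zero, and Proposition \ref{family} applies. \qed

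\subsection{A Carleman estimate beyond a moving front}

We now work under Assumption \ref{C}. A nonzero element of $\mathcal N_\psi(T)$, delayed by $T'-T$, is a nonzero element of $\mathcal N_\psi(T')$ for any $T'>T$. So we may assume that $T$ is small. Define $R(t)$ by
\[
\int_{R(t)}^\infty\frac{d\sigma}{h(\sigma)}=T-t\qquad(0\le t<T),
\]
with $T$ so small that $R(0)\ge2\rho_0$. Then $R'=h(R)$, and $R(t)\to\infty$ as $t\to T$. For $\lambda\ge1$ set
\[
\Phi(x,t)=\lambda\big(F(\rho(x))-F(R(t))\big),\qquad\Omega=\{(x,t):0<t<T,\ \rho(x)\ge R(t)/2\}.
\]
For the rest of this section, functions are real, and unmarked norms and integrals refer to $d\mu\,dt$ on $M\times(0,T)$.

\begin{proposition}\label{carleman}
There is $\lambda_0\ge1$ such that, for all $\lambda\ge\lambda_0$ and all $\phi\in C_c^\infty(M\times(0,T))$ supported in $\Omega$,
\[
\|e^\Phi\phi\|\le\|e^\Phi(\partial_t-\Delta)\phi\|.
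\]
\end{proposition}

\begin{proof}
Here $a$, $a'$ and $h$ are evaluated at $\rho$ unless another argument is shown, and constants do not depend on $\lambda$. We have $\nabla\Phi=\lambda h\nabla\rho=\lambda a\nabla q$, so
\[
\Hess\Phi=\lambda\,(a\Hess q+\rho a'\,d\rho\otimes d\rho),\qquad\Delta\Phi=\lambda\,(a\Delta q+\rho a'|\nabla\rho|^2).
\]
Also $\Phi_t=-\lambda h(R)^2$ and $\Phi_{tt}=-2\lambda h(R)^2h'(R)$. Since $R\le2\rho$ on $\Omega$,
\begin{equation}\label{time}
|\Phi_t|\le C\lambda h^2,\qquad|\Phi_{tt}|\le C\lambda ah^2\qquad\text{on }\Omega.
\end{equation}
Put $\beta=\lambda a(\Delta q+2\kappa)$ and $\delta=\beta-\Delta\Phi$. By Lemma \ref{reg} and (\ref{C2}),
\begin{equation}\label{beta}
|\delta-2\kappa\lambda a|\le\epsilon\lambda a,\qquad|\nabla\beta|\le C\lambda a\rho=C\lambda h.
\end{equation}

Let $w=e^\Phi\phi$ and $V=|\nabla\Phi|^2+\Phi_t$. Then $e^\Phi(\partial_t-\Delta)\phi=\mathcal Sw+\mathcal Aw-\delta w$, where
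\[
\mathcal Sw=-\Delta w-Vw,\qquad\mathcal Aw=w_t+2\nabla\Phi\cdot\nabla w+\beta w.
\]
Consequently
\begin{equation}\label{upper}
\iint\mathcal Sw\,\mathcal Aw\le\tfrac12\|\mathcal Sw+\mathcal Aw\|^2\le\|e^\Phi(\partial_t-\Delta)\phi\|^2+\|\delta w\|^2.
\end{equation}
Integration by parts gives
\begin{align*}
-\iint\Delta w\,\mathcal Aw&=\iint\big(2\Hess\Phi(\nabla w,\nabla w)+\delta|\nabla w|^2+w\nabla\beta\cdot\nabla w\big),\\
-\iint Vw\,\mathcal Aw&=\iint\big(\tfrac12V_t+\nabla\Phi\cdot\nabla V-\delta V\big)w^2\\
&=\iint\big(2\Hess\Phi(\nabla\Phi,\nabla\Phi)-\delta|\nabla\Phi|^2+\tfrac12\Phi_{tt}-\delta\Phi_t\big)w^2.
\end{align*}
In the last step we used $\nabla\Phi_t=0$.

From (\ref{C1}), (\ref{beta}) and $3\epsilon\le c$ we obtain
\begin{align*}
2\Hess\Phi(\nabla w,\nabla w)+\delta|\nabla w|^2&\ge(2c-3\epsilon)\lambda a|\nabla w|^2\ge c\lambda a|\nabla w|^2,\\
2\Hess\Phi(\nabla\Phi,\nabla\Phi)-\delta|\nabla\Phi|^2&\ge(2c-3\epsilon)\lambda a|\nabla\Phi|^2\ge c^3\lambda^3ah^2.
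\end{align*}
The remaining terms are of lower order in $\lambda$. Indeed, by (\ref{time}), (\ref{beta}) and $1\le a\le h$,
\[
|w\nabla\beta\cdot\nabla w|\le c\lambda a|\nabla w|^2+C\lambda ah^2w^2,\qquad\tfrac12|\Phi_{tt}|+|\delta\Phi_t|+\delta^2\le C\lambda^2ah^2.
\]
Inserting these bounds in (\ref{upper}) gives
\[
(c^3\lambda^3-C\lambda^2)\iint ah^2w^2\le\|e^\Phi(\partial_t-\Delta)\phi\|^2.
\]
Since $ah^2\ge1$, the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{main} under Assumption \ref{C}}

Suppose that $\mathcal N_\psi(T)=\{0\}$. Let $\mathcal D$ be the space of smooth functions with compact support in $M\times(0,T]$. These functions need not vanish at $t=T$.

\emph{Step 1: the space $(\partial_t-\Delta)\mathcal D$ is dense in $X=L^2(M\times(0,T),e^{\psi(r)}d\mu\,dt)$.}
Otherwise there is a nonzero $u$ with $\iint u^2e^{-\psi(r)}<\infty$ and $\iint u\,(\partial_t-\Delta)\phi=0$ for all $\phi\in\mathcal D$. Set $\tilde u(x,t)=u(x,T-t)$ for $0<t<T$, and $\tilde u=0$ for $t\le0$. If $\zeta\in C_c^\infty(M\times(-\infty,T))$, then $\phi(x,t)=\zeta(x,T-t)$ restricts to an element of $\mathcal D$. Hence $\tilde u$ annihilates $(\partial_t+\Delta)\zeta$. So $\tilde u$ is a distributional solution of the heat equation on $M\times(-\infty,T)$, and thus a nonzero element of $\mathcal N_\psi(T)$. This is excluded.

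\emph{Step 2: approximation of a positive solution.}
Choose a nonzero $f\ge0$ in $C_c^\infty(\{\rho<\rho_0\}\times(0,T/2))$, and let
\[
\phi(t)=\int_0^tP_{t-s}f(s)\,ds.
\]
Then $\phi>0$ on $M\times(T/2,T)$. By Step 1 there are $\phi_j\in\mathcal D$ such that $f_j=(\partial_t-\Delta)\phi_j$ tends to $f$ in $X$, hence also in $L^2$. Duhamel's formula gives $\phi_j\to\phi$ in $L^2$. The energy inequality $\|\nabla\phi_j\|^2\le\|f_j\|\,\|\phi_j\|$ shows that $\|\nabla\phi_j\|$ is bounded.

\emph{Step 3: the limit vanishes beyond the front.}
Let $\chi=\chi_0(\rho/R(t))$, where $\chi_0:\mathbb R\to[0,1]$ is smooth, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[\frac34,\infty)$. Since $R(t)\to\infty$, the function $\chi\phi_j$ vanishes for $t$ near $T$. It is supported in $\Omega$, so Proposition \ref{carleman} gives, for $\lambda\ge\lambda_0$,
\begin{equation}\label{applied}
\|e^\Phi\chi\phi_j\|\le\|e^\Phi\chi f_j\|+\big\|e^\Phi\big((\chi_t-\Delta\chi)\phi_j-2\nabla\chi\cdot\nabla\phi_j\big)\big\|.
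\end{equation}
By (\ref{small}) and $\rho\le r+C$, we have $2\Phi\le\psi(r)+C_\lambda$. As $\chi f=0$, the first term on the right of (\ref{applied}) tends to $0$ as $j\to\infty$, for each fixed $\lambda$.

The derivatives of $\chi$ are supported where $R/2\le\rho\le3R/4$. By (\ref{C2}), $|\Delta\rho|\le C\rho$. So on this set
\[
|\chi_t|+|\Delta\chi|+|\nabla\chi|\le Ca(R),\qquad\Phi\le-\tfrac14R\,h(3R/4)\le-a(R)/C.
\]
The last term of (\ref{applied}) is therefore at most $C(\|\phi_j\|+\|\nabla\phi_j\|)$, which is bounded independently of $j$ and $\lambda$.

Fatou's lemma now gives $\|e^\Phi\chi\phi\|\le C$ for all $\lambda\ge\lambda_0$. On the set $\{\rho>R(t)\}$ we have $\chi=1$, and $\Phi\to\infty$ as $\lambda\to\infty$. Hence $\phi=0$ almost everywhere on this set. Since $\rho$ is unbounded, this contradicts the positivity of $\phi$ for $t>T/2$. The proof of Theorem \ref{main} is complete. \qed

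\section{Pointwise classes and equations with density}

\subsection{Pointwise growth}

\begin{corollary}\label{pointwise}
Suppose that $\mu=\vol$, that $\Ric$ is bounded below, and that one of Assumptions \ref{G}, \ref{C} and \ref{R} holds. Then, for every gauge $\psi$ and every $T\in(0,\infty)$, problem (\ref{cauchy}) has only the zero solution if and only if (\ref{test}) holds.
\end{corollary}

\begin{proof}
Volume comparison \cite{Li} gives $\vol B_R\le Ce^{CR}$ and $\vol B(x,1)\ge C^{-1}e^{-Cr(x)}$. If (\ref{test}) holds, apply Theorem \ref{grig} with the gauge $2\psi+C(1+r^2)$, using Remark \ref{quadratic}.

If (\ref{test}) fails, it also fails for the gauge $\psi(r/2)$. Theorem \ref{main} gives a nonzero null solution $u$ in the corresponding class. The mean value inequality of Li and Tam \cite{LT} states that, for $t<T$,
\[
u(x,t)^2\le\frac{C}{\vol B(x,1)}\int_{t-1}^t\int_{B(x,1)}u^2\,d\mu\,ds,
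\]
with $C$ depending only on the dimension and the Ricci bound. The right side is at most $Ce^{Cr(x)+\psi((r(x)+1)/2)}$. By Remark \ref{quadratic} this is at most $Ce^{2\psi(r(x))}$. So a nonzero multiple of $u$ satisfies (\ref{cauchy}).
\end{proof}

\subsection{Model manifolds with density}

Let $M=\mathbb R^n$ carry a complete rotationally symmetric metric with pole $o$, and let $S(r)$ be the area of the sphere of radius $r$. Let $\omega=\omega(r)$ be a smooth positive function on $M$, and set $\sigma(r)=\int_0^r\sqrt\omega$.

\begin{corollary}\label{density}
Suppose that $\sigma(R)\to\infty$ and
\begin{equation}\label{variation}
\int_1^R\Big(\frac{|S'|}S+\frac{|\omega'|}\omega\Big)dr=O(\sigma(R)^2)\qquad(R\to\infty).
\end{equation}
Let $\psi$ be a gauge and $0<T<\infty$. The problem $\omega\,\partial_tu=\Delta u$, $u(\cdot,0)=0$, has only the zero solution in the class $\int_0^T\int_Mu^2e^{-\psi(r)}\,d{\vol}\,dt<\infty$ if and only if
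\[
\int_1^\infty\frac{\sigma(r)\sigma'(r)}{\psi(r)}\,dr=\infty.
\]
\end{corollary}

\begin{proof}
We use the conformal change from \cite[Section 2.2]{GMP}. The weighted manifold $(M,\omega g,\omega\vol)$ is complete, its Laplacian is $\omega^{-1}\Delta$, and its distance to $o$ is $\sigma$. It satisfies Assumption \ref{R} with $\rho=\max(\sigma,1)$ and $H=\frac d{d\sigma}\log(S\sqrt\omega)$. The integral in the statement converges exactly when the integral (\ref{test}) converges for $\tilde\psi=\psi\circ\sigma^{-1}$. Also $|\log\omega|\le C(1+\sigma^2)$, by (\ref{variation}).

If the integral diverges, every solution in the stated class belongs to the space $\mathcal N_{\tilde\psi+C(1+\sigma^2)}(T)$ of the weighted manifold. This space is trivial by Remark \ref{quadratic} and Theorem \ref{grig}. If the integral converges, then $\sigma^2=o(\tilde\psi)$, so the stated class contains $\mathcal N_{\tilde\psi/2}(T)$. This space is nontrivial by Theorem \ref{main}.
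\end{proof}

\begin{remark}
If $\omega=r^{-\alpha}$ for large $r$, the condition for uniqueness reads
\[
\int^\infty\frac{r^{1-\alpha}}{\psi(r)}\,dr=\infty\quad(0\le\alpha<2),\qquad\int^\infty\frac{\log r}{r\,\psi(r)}\,dr=\infty\quad(\alpha=2).
\]
The sufficiency of these conditions is due to Grigor'yan, Meglioli and Roncoroni; see \cite[Theorems 2.4 and 2.5]{GMP}. In \cite{GMP} the resulting exponents are shown to be optimal among powers of $r$ and of $\log r$. Condition (\ref{variation}) holds for the polynomial, exponential and hyperbolic models, the logarithmically corrected densities and the models with controlled radial curvature of \cite[Sections 4.1--4.5]{GMP}. In all these cases the integral condition itself is therefore necessary.
\end{remark}

\section{Examples}

We use Laplacian, Hessian and volume comparison, and the subharmonicity of Busemann functions when $\Ric\ge0$; see, for instance, \cite{Li}. In the first two subsections, $f\in C_c^\infty(M)$ is nonnegative and nonzero, so that $G=(1+L)^{-1}f$ is smooth and positive.

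\subsection{Manifolds with Euclidean volume growth}

We compare $G$ with a radial subsolution, in the manner of Cheeger and Yau \cite{CY}.

\begin{proposition}\label{euclid}
Let $m\in L^2(r_0,\infty)$ be continuous and nonnegative on $[r_0,\infty)$. Suppose that $\Delta r\le m(r)$ in the sense of distributions on $\{r>r_0\}$, and that
\[
\limsup_{R\to\infty}\ \mu(B_{R+1}\setminus B_R)\exp\Big(-\int_{r_0}^Rm\Big)>0.
\]
Then Assumption \ref{G} holds.
\end{proposition}

\begin{proof}
Set
\[
k(s)=\int_s^\infty e^{-2(\sigma-s)}\big(m+\tfrac14m^2\big)(\sigma)\,d\sigma,\qquad\zeta(s)=\exp\Big(-s-\int_{r_0}^sk\Big).
\]
Then $k$ is bounded and nonnegative, and $2k-k'=m+m^2/4$. Integrating this identity gives $2\int_{r_0}^Rk\le\int_{r_0}^Rm+C$. Since $\zeta'<0$ and $|\nabla r|=1$ almost everywhere, on $\{r>r_0\}$ we have
\[
\Delta\zeta(r)-\zeta(r)\ge\big((1+k)^2-k'-m(1+k)-1\big)\zeta=(k-m/2)^2\zeta\ge0.
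\]

Choose $c>0$ with $G\ge c\zeta(r)$ on $\{r=r_0+1\}$, and let $\epsilon>0$. On $\{r>r_0+1\}$, the function $w=c\zeta(r)-G-\epsilon$ satisfies $\Delta w\ge w$, and $w_+$ has compact support in this set. Testing with $w_+$ gives $w_+=0$. Letting $\epsilon\to0$, we find $G\ge c\zeta(r)$ there. For large $R$ it follows that
\begin{align*}
e^{2R}\|G\|^2_{L^2(M\setminus B_R)}&\ge c^2e^{2R}\zeta(R+1)^2\,\mu(B_{R+1}\setminus B_R)\\
&\ge C^{-1}\mu(B_{R+1}\setminus B_R)\exp\Big(-\int_{r_0}^Rm\Big).\qedhere
\end{align*}
\end{proof}

If $\Ric\ge0$, take $m(s)=(n-1)/s$. If also $\vol B_R\ge cR^n$, the volumes of the annuli cannot be $o(R^{n-1})$, so the proposition applies. Together with Corollary \ref{pointwise}, this proves Theorem \ref{intro}(i).

More generally, Assumption \ref{G} holds if $\vol B_R\ge cR^n$ and $\Ric\ge-(n-1)K(r)$, where $K\ge0$ is continuous and $\int^\infty sK(s)\,ds<\infty$. Indeed, the solution of $y''=Ky$, $y(0)=0$, $y'(0)=1$ then satisfies $1\le y'\le C$, and we may take $m=(n-1)y'/y$.

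\subsection{Manifolds with linear volume growth}

\begin{proposition}\label{linear}
If $\Ric\ge0$ and $\vol B_R\le CR$ for $R\ge1$, then Assumption \ref{G} holds.
\end{proposition}

\begin{proof}
Volume comparison gives $\vol B_{R+1}\le(1+1/R)^n\vol B_R$, so the annuli $B_{R+1}\setminus B_R$ have bounded volume. Let $\gamma$ be a ray from $o$, and let $b(x)=\lim_{t\to\infty}(t-d(x,\gamma(t)))$. Then $b\le r$, $|\nabla b|=1$ almost everywhere, and $\Delta b\ge0$.

Fix a smooth nondecreasing function $\theta$, equal to $e^s$ for $s\le0$ and constant for $s\ge1$. The function $\Theta=\theta(b-R)$ is bounded and Lipschitz, and
\[
(1-\Delta)\Theta\le(\theta-\theta'')(b-R)\le C\,1_{\{r>R\}}.
\]
Let $\chi_j=\min(1,(j+1-r)_+)$. Test this inequality with $G\chi_j$, test the equation $(1-\Delta)G=f$ with $\Theta\chi_j$, and subtract. We get
\[
\int_M f\Theta\chi_j\,d\mu\le C\int_{M\setminus B_R}G\,d\mu+\int_M(\Theta\nabla G-G\nabla\Theta)\cdot\nabla\chi_j\,d\mu.
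\]
The last integral tends to $0$ as $j\to\infty$, since $G,\nabla G\in L^2$ and the annuli have bounded volume. For large $R$ we have $\Theta=e^{b-R}$ on the support of $f$. By the Cauchy--Schwarz inequality on each annulus,
\[
e^{-R}\int_M fe^b\,d\mu\le C\sum_{j\ge0}\|G\|_{L^2(M\setminus B_{R+j})}.
\]
If Assumption \ref{G} failed, the right side would be $o(e^{-R})$, which is impossible.
\end{proof}

Together with Corollary \ref{pointwise}, this proves Theorem \ref{intro}(ii).

\subsection{Negatively curved manifolds}

Let $M$ be as in Theorem \ref{intro}(iii), with sectional curvature at most $-k_0^2<0$. The universal cover of any compact negatively curved manifold is of this type. We check Assumption \ref{C} for $\rho=\max(r,1)$.

Put $\nu=\nabla r$, and regard $J=\Hess r$ as an endomorphism. By Hessian comparison, $\Hess q\ge g$, so (\ref{C1}) holds with $c=1$ and $\kappa=0$. Moreover $J\ge k_0$ on $\nu^\perp$, and $J$ is bounded on $\{r\ge1\}$. Since $\Delta q=1+r\operatorname{tr}J$, condition (\ref{C2}) follows once we show that $Z=\nabla J$ is bounded on $\{r\ge1\}$.

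Differentiate the Riccati equation $\nabla_\nu J=-J^2-\Rm(\cdot,\nu)\nu$ and commute derivatives. For a unit vector $X$ this gives
\[
(\nabla_\nu Z)(X)=-(\nabla_XJ)J-J(\nabla_XJ)-\nabla_{JX}J+O\big(|\nabla\Rm|+|\Rm|\,|J|\big).
\]
Take an orthonormal eigenbasis of $J$ with $e_1=\nu$. The eigenvalues satisfy $\lambda_1=0$ and $\lambda_i\ge k_0$ for $i\ge2$. The Riccati equation shows that $Z_{111}=0$. Hence
\[
\tfrac12\partial_r|Z|^2\le-\sum_{i,j,l}(\lambda_i+\lambda_j+\lambda_l)Z_{ijl}^2+C|Z|\le-k_0|Z|^2+C|Z|.
\]
As $Z$ is bounded on the compact set $\{r=1\}$, it is bounded on $\{r\ge1\}$. Together with Corollary \ref{pointwise}, this proves Theorem \ref{intro}(iii).

\subsection{Conical ends, cylindrical ends and divergence form operators}

Assumption \ref{C} also holds in the following two situations.

\begin{itemize}
\item[(1)] One end of $M$ is $(s_0,\infty)\times\Sigma$ with $\Sigma$ compact, and on this end
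\[
|g-g_0|=o(1),\qquad|\nabla(g-g_0)|=o(1/s),\qquad|\nabla^2(g-g_0)|=O(1).
\]
Here $g_0$ is $ds^2+s^2g_\Sigma$ or $ds^2+g_\Sigma$, and norms and derivatives are taken with respect to $g_0$. Choose an end function equal to $s/2$ for large $s$. Then $\Hess q$ equals $\frac14g_0+o(1)$ or $\frac14ds^2+o(1)$, respectively. Also $\Delta q=O(1)$ and $|\nabla\Delta q|=O(s)$. So we may take $\kappa=1/8$ and $c=1/16$.

\item[(2)] $\Delta=\operatorname{div}(A(x)\nabla)$ on $\mathbb R^n$, where $A$ is smooth, symmetric, bounded and uniformly elliptic, with $|\nabla A|=o(1/|x|)$ and $\nabla^2A$ bounded. Here $g=A^{-1}$ and $\mu$ is Lebesgue measure. Take $\rho=\max(\theta|x|,1)$ with $\theta>0$ small. Then $\Hess q=\theta^2I+o(1)$ and $\Delta q=\theta^2\operatorname{div}(Ax)$, so the assumption holds with $\kappa=0$. The matrix $A$ need not have a limit at infinity.
\end{itemize}

\subsection{Manifolds on which the test fails}

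\begin{proposition}\label{necks}
For every gauge $\psi$ and every $n\ge2$, there is a complete rotationally symmetric metric on $\mathbb R^n$ for which $\mathcal N_\psi(T)=\{0\}$ for all $T$.
\end{proposition}

\begin{proof}
Choose the metric so that each region $N_j=\{4j\le r\le4j+3\}$, $j\ge1$, is a round cylinder, so thin that $e^{\psi(4j+3)}\vol N_j\to0$. Let $\eta_j$ be radial, equal to $1$ for $r\le4j+1$ and to $0$ for $r\ge4j+2$, with $|\nabla\eta_j|+|\Delta\eta_j|\le C$.

Take $u\in\mathcal N_\psi(T)$, $f\in C_c^\infty(M)$ and $0<\tau<T$, and put $\phi(t)=P_{\tau-t}f$. For large $j$, differentiating $\int u\eta_j\phi\,d\mu$ in $t$ gives
\[
\int_M u(\cdot,\tau)f\,d\mu=\int_0^\tau\!\!\int_M u\,(2\nabla\eta_j\cdot\nabla\phi+\phi\Delta\eta_j)\,d\mu\,dt.
\]
Since $f=0$ on $N_j$ and $|\phi|\le\|f\|_\infty$, Caccioppoli's inequality yields
\[
\int_0^\tau\!\!\int_{\{4j+1\le r\le4j+2\}}|\nabla\phi|^2\,d\mu\,dt\le C\int_0^\tau\!\!\int_{N_j}\phi^2\,d\mu\,dt\le C\vol N_j.
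\]
Therefore $|\int u(\cdot,\tau)f\,d\mu|^2\le Ce^{\psi(4j+3)}\vol N_j\to0$, and $u=0$.
\end{proof}

\section{The regularization lemma}

\begin{proof}[Proof of Lemma \ref{reg}]
For $x\ge0$ put $p(x)=e^{2x}/\psi(e^x)$. By hypothesis $p$ is integrable. Since $\psi$ increases, $p(y)\ge e^{-2}p(x)$ whenever $0\le x-1\le y\le x$. Choose a nondecreasing function $\theta\ge1$, tending to infinity, such that $\theta p$ is still integrable. Define
\[
b(x)=c_0\int_0^\infty\frac{\theta(y)p(y)}{\cosh(\epsilon(x-y))}\,dy,\qquad c_0=\Big(\int_0^\infty\theta p\Big)^{-1}.
\]
Then $b$ is smooth and integrable, and $0<b\le1$. The first two derivatives of $1/\cosh$ are bounded in absolute value by $1/\cosh$, so $|b'|\le\epsilon b$ and $|b''|\le\epsilon^2b$. Restricting the integral to $[x-1,x]$ gives $b(x)\ge C^{-1}\theta(x-1)p(x)$ for $x\ge1$. Hence $p/b\to0$.

Now set $a(\sigma)=1/b(\log\sigma)$. Then $a\ge1$ and
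\[
|\sigma a'|\le\epsilon a,\qquad|\sigma^2a''|\le(3\epsilon^2+\epsilon)a\le a.
\]
Finally, $\int_1^\infty d\sigma/(\sigma a)=\int_0^\infty b<\infty$, and $\sigma^2a(\sigma)/\psi(\sigma)=(p/b)(\log\sigma)\to0$.
\end{proof}

\end{document}
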